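\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\cS}{\mathcal S}
\newcommand{\hC}{\widehat C}
\newcommand{\convd}{\stackrel{d}{\to}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Principal components of regularly varying functions\\ in trace and Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the sample covariance operator of iid functions that are regularly varying with index $\alpha\in(2,4)$. It is known to have a stable limit in the Hilbert--Schmidt norm. We determine all Schatten norms of order $q\ge1$ in which this limit theorem holds. For $q>\alpha/2$, regular variation is enough. For $q\le\alpha/2$, which includes the trace norm, we give a necessary and sufficient condition in terms of the approximation of one observation by finite dimensional subspaces. The main tool is a two-sided bound on the Schatten norms of the estimation error, valid for every square integrable distribution and every sample size. It also yields an explicit criterion for the central limit theorem in the trace class. We obtain the joint limit of the whole sequence of sample eigenvalues and eigenfunctions, and the exact order of the trace norm error for heavy--tailed Gaussian scale mixtures.
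\end{abstract}

\section{Introduction}\label{s:i}

Functional principal components (FPCs) are the standard means of reducing the dimension of a sample of curves. Let $X,X_1,X_2,\ldots$ be iid elements of a real separable Hilbert space $H$, for example $L^2[0,1]$, with $E\|X\|^2<\infty$. Put
\[
C=E[X\otimes X],\qquad \hC=\frac1N\sum_{i=1}^N X_i\otimes X_i,
\]
where $(x\otimes x)(h)=\ip{x}{h}x$. If $EX=0$, then $C$ is the covariance operator; we will not need this centering. The FPCs $v_j$ and their variances $\lambda_j$ are the eigenfunctions and eigenvalues of $C$. They are estimated by the eigenfunctions $\hat v_j$ and eigenvalues $\hat\lambda_j$ of $\hC$.

If $E\|X\|^4<\infty$, then $N^{1/2}(\hC-C)$ is asymptotically normal in the Hilbert--Schmidt norm \cite{DPR}. Kokoszka, Stoev and Xiong \cite{KSX} replaced the fourth moment by regular variation with index $\alpha\in(2,4)$. They showed that $\hC-C$, normalized at a rate close to $N^{1-2/\alpha}$, has an $(\alpha/2)$--stable limit in the same norm. Their proof rests on \cite{KM} and uses an additional assumption: every tail sum of the squared FPC scores must have a probability tail comparable to that of $\|X\|^2$. They deduced the limits of finitely many simple eigenvalues and their eigenfunctions. Later work treats the range $\alpha<2$ \cite{KK}, the principal components of the extreme angles \cite{CHS}, and, under fourth moments, the supremum norm \cite{HW}.

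Covariance operators belong to the trace class, whose norm $\|\cdot\|_1$ is stronger than the Hilbert--Schmidt norm. This norm has a direct meaning for dimension reduction. The variance explained by the range of an orthogonal projection $P$ is $\tr(PC)$, and
\[
\tfrac12\|\hC-C\|_1\le \sup_P|\tr(P\hC)-\tr(PC)|\le\|\hC-C\|_1 .
\]
It thus controls the explained variance of a subspace selected from the data, whatever its dimension. The Hilbert--Schmidt norm does not.

Our objective is to decide when the stable limit theorem holds in the Schatten class $\cS_q$, for each $q\ge1$. Here $\cS_1$ is the trace class and $\cS_2$ is the Hilbert--Schmidt class. The answer, Theorem~\ref{t:main}, has two parts. If $q>\alpha/2$, convergence holds under regular variation alone. If $q\le\alpha/2$, it can fail, and we find the exact condition. For scale mixtures this condition is the convergence of a single series. The same series decides, in general, whether the stable limit belongs to $\cS_q$.

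The first part could also be derived from the theory of domains of attraction in Banach spaces \cite{AG}, because $\cS_q$ has Rademacher type $\min(q,2)$ \cite{TJ}. That argument is not available for $q\le\alpha/2$, and this range is our main contribution. It requires matching upper and lower bounds on $\|\hC-C\|_q$, which we prove in Theorem~\ref{t:two} for arbitrary distributions. Matching bounds in the operator norm are known for Gaussian data \cite{KL}. For Schatten norms, the noncommutative Khintchine and Rosenthal inequalities \cite{LPP,JX} give two-sided bounds as infima over decompositions of operator valued random variables. Our bound involves only the distance from $X$ to a subspace of $H$. In the Gaussian domain, Mas \cite{Mas} gave a sufficient condition for the central limit theorem in the trace class, and an abstract criterion follows from the cotype of that space \cite[Chapter 10]{LT}. Theorem~\ref{t:clt} gives an explicit criterion.

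Our lower bound follows the growth of a log-determinant as observations are added one at a time, each with a random complex phase. Log-determinant potentials are familiar from sequential learning \cite{APS}, and averaging over phases is the basic device in the study of complex convexity \cite{DGT}. We have not seen them combined for the present purpose.

Section~\ref{s:prelim} introduces the notation. Section~\ref{s:hatC} contains the results on $\hC$, and Section~\ref{s:eig} those on eigenvalues and eigenfunctions. Section~\ref{s:app} applies them to Gaussian scale mixtures. The proofs are collected in Section~\ref{s:p}.

A concrete case shows what is at stake. The intraday return curves examined in \cite{KSX} have estimated tail indices between 2 and 4. A simple model for such curves is a Gaussian process multiplied by a heavy--tailed daily volatility. Take $\alpha=3$ and a fractional Brownian motion with Hurst index $h$. The Hilbert--Schmidt error is of order $N^{-1/3}$ for every $h$. We will see that the stable limit holds in the trace norm exactly when $h>1/6$. For $h<1/6$, the expected trace norm error has the larger order $N^{-2h}$.

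\section{Preliminaries}\label{s:prelim}

Let $s_1(A)\ge s_2(A)\ge\cdots$ be the singular values of a compact operator $A$. For $1\le q<\infty$ and $t>0$, set
\[
\|A\|_q=\Big(\sum_j s_j(A)^q\Big)^{1/q},\qquad n_A(t)=\#\{j:s_j(A)>t\}.
\]
We denote by $\cS_q$ the separable Banach space of self-adjoint $A$ with $\|A\|_q<\infty$. The norms decrease as $q$ increases, and $\|x\otimes x\|_q=\|x\|^2$. We write $dt^q$ for $qt^{q-1}dt$. The following facts are standard \cite{Simon}:
\begin{gather}
\|A\|_q^q=\int_0^\infty n_A(t)\,dt^q,\qquad n_A(t)\le t^{-2}\|A\|_2^2,\qquad n_{PAP}(t)\le n_A(t),\label{e:n1}\\
n_{A+B}(t)\le n_A(t)+\operatorname{rank}B,\qquad n_{A+B}(2t)\le n_A(t)+n_B(t),\label{e:n2}
\end{gather}
where $P$ is any orthogonal projection. We take $H$ to be infinite dimensional and fix an orthonormal basis $e_1,e_2,\ldots$. Let $P_L$ be the projection on the span of $e_1,\ldots,e_L$, and let $Q_L=I-P_L$, with $Q_0=I$. Then $P_LAP_L\to A$ and $Q_LAQ_L\to0$ in $\cS_q$, uniformly on compact sets.

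\begin{assumption}\label{a:RV}
The function $u\mapsto P(\|X\|>u)$ is regularly varying with exponent $-\alpha$, where $\alpha\in(2,4)$. As $u\to\infty$, the law of $X/\|X\|$ given $\|X\|>u$ converges weakly to a probability measure $\Gamma$.
\end{assumption}

Let $\Theta$ have law $\Gamma$, and choose $a_N>0$ with $NP(\|X\|>a_N)\to1$. The sequence $a_N$ is regularly varying with exponent $1/\alpha$. In polar coordinates $x=s\theta$, the exponent measure of $X$ is $\mu(dx)=\alpha s^{-\alpha-1}ds\,\Gamma(d\theta)$. For every $u>0$, the measures $NP(X/a_N\in\cdot)$, restricted to $\{\|x\|>u\}$, converge weakly to the restriction of $\mu$; see \cite{HL}.

Throughout, $V$ denotes a finite dimensional subspace of $H$, possibly $\{0\}$, and $d(x,V)$ is the distance from $x$ to $V$. Our results are expressed through two measures of how well a random function is approximated by such subspaces.

\begin{definition}
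For $t>0$ and $N\ge1$,
\begin{equation}\label{e:K}
K_N(t)=K_N(t;X)=\inf_V\Big\{\dim V+N\,E\min\Big(1,\frac{d(X,V)^4}{t^2}\Big)\Big\}.
\end{equation}
For a random element $W$ with $E\|W\|^\beta<\infty$, $\beta\ge2$, and for $m\ge0$,
\[
\omega_{m,\beta}(W)=\inf_{\dim V\le m}\big(E\,d(W,V)^\beta\big)^{1/\beta},\qquad
\Omega_{q,\beta}(W)=\sum_{m=1}^\infty m^{-2q/\beta}\,\omega_{m-1,\beta}(W)^{2q}.
\]
\end{definition}

Note that $K_N(bt;X)=K_N(t;b^{-1/2}X)$. Also, $\omega_{m,2}(X)^2=\sum_{j>m}\lambda_j$ is the usual error of the expansion in $m$ principal components, so $\omega_{m,\beta}$ is an $L^\beta$ version of that error.

\section{Limit distribution of $\hC$ in Schatten classes}\label{s:hatC}

We begin with a finite sample result, which does not use regular variation.

\begin{theorem}\label{t:two}
Let $1\le q<2$. There is $c_q>0$, depending only on $q$, such that for every $X$ with $E\|X\|^2<\infty$ and every $N\ge1$,
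\[
c_q\,I_{N,q}\ \le\ N\big(E\|\hC-C\|_q^q\big)^{1/q}+N^{1/2}\|C\|_q\ \le\ 8\,I_{N,q},
\qquad I_{N,q}=\Big(\int_0^\infty K_N(t)\,dt^q\Big)^{1/q}.
\]
\end{theorem}

For $q>1$ all three expressions may be infinite. The term $N^{1/2}\|C\|_q$ cannot be dropped, since $\hC=C$ when $X=\pm e_1$. It is negligible on the scale $a_N^2$ of the next theorem, which is our main result. Set
\[
Z_N=Na_N^{-2}(\hC-C),\qquad \psi(u)=e^{iu}-1-iu .
\]

\begin{theorem}\label{t:main}
Suppose Assumption~\ref{a:RV} holds.
\begin{enumerate}
\item[(i)] For every $q>\alpha/2$, $Z_N\convd Z$ in $\cS_q$, where $Z$ is the mean zero $(\alpha/2)$--stable operator with
\begin{equation}\label{e:cf}
E\exp\{i\tr(AZ)\}=\exp\Big\{\int_H\psi(\ip{Ax}{x})\,\mu(dx)\Big\},\qquad A\in\cS_2 .
\end{equation}
\item[(ii)] Let $1\le q\le\alpha/2$. Then $Z_N\convd Z$ in $\cS_q$ if and only if
\begin{equation}\label{e:cond}
\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\int_0^\delta K_N(a_N^2t)\,dt^q=0 .
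\end{equation}
If \eqref{e:cond} fails, the sequence $Z_N$ is not tight in $\cS_q$.
\item[(iii)] Whenever $Z_N\convd Z$ in $\cS_q$, we have $E\|Z_N\|_q^\gamma\to E\|Z\|_q^\gamma<\infty$ for all $\gamma\in(0,\alpha/2)$.
\end{enumerate}
\end{theorem}

The case $q=2$ is the limit theorem of \cite{KSX}, without the assumption on the scores. That paper normalizes by a constant multiple of $a_N^2$ and writes the limit as a shifted stable operator. We use the centered form \eqref{e:cf}.

The next result relates \eqref{e:cond} to a series.

\begin{theorem}\label{t:series}
Let $\alpha\in(2,4)$ and $1\le q\le\alpha/2$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{a:RV}, $P(Z\in\cS_q)=1$ if and only if $\Omega_{q,\alpha}(\Theta)<\infty$.
\item[(ii)] Suppose $X=RW$, where $R\ge0$ is independent of $W$, $P(R>u)\sim c_0u^{-\alpha}$ with $c_0>0$, and $0<E\|W\|^\alpha<\infty$. Then Assumption~\ref{a:RV} holds, and $Z_N\convd Z$ in $\cS_q$ if and only if $\Omega_{q,\alpha}(W)<\infty$. If the series diverges, $\|Z_N\|_q$ is not bounded in probability.
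\end{enumerate}
\end{theorem}

\begin{example}
Let $R$ be Pareto with index $\alpha$, let $\epsilon,\epsilon'$ be random signs, and let $P(J=j)=\pi_j$ be proportional to $1/(j\log^2(j+1))$. Take all four variables independent.

(a) Let $X=RW$ with $W=\epsilon e_J$. This function satisfies the assumptions of the limit theorem in \cite{KSX}. If $\dim V\le m$, then $\sum_j(1-d(e_j,V)^2)\le m$, so $d(e_j,V)^2\ge1/2$ for all but at most $2m$ indices. Hence $\omega_{m,\alpha}(W)^\alpha\ge2^{-\alpha/2}\sum_{j>2m}\pi_j$, which is of order $1/\log m$. It follows that $\Omega_{\alpha/2,\alpha}(W)=\infty$. The range of $q$ in Theorem~\ref{t:main}(i) thus cannot be extended to $q=\alpha/2$.

(b) Let $X=R\epsilon e_1+\epsilon'e_J$. Now $\Theta=\pm e_1$, and $Z$ has rank one. Since $\hC$ has rank at most $N$, we have $\|\hC-C\|_1\ge\sum_{j>N}\lambda_j$, which is of order $1/\log N$. So \eqref{e:cond} fails for $q=1$. In general, it cannot be replaced by a condition on $\Gamma$ alone.
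\end{example}

The same argument settles the classical case, with $\alpha$ replaced by 4.

\begin{theorem}\label{t:clt}
Suppose $E\|X\|^4<\infty$ and $1\le q<2$. Then $N^{1/2}(\hC-C)$ converges in distribution in $\cS_q$, to a Gaussian limit, if and only if $\Omega_{q,4}(X)<\infty$. For the trace norm, the condition reads
\[
\sum_{m=1}^\infty m^{-1/2}\inf_{\dim V<m}\big(E\,d(X,V)^4\big)^{1/2}<\infty .
\]
\end{theorem}

\section{Joint convergence of all eigenvalues and eigenfunctions}\label{s:eig}

In this section $C$ has infinite rank and $H$ is the closure of its range. Thus $\lambda_1\ge\lambda_2\ge\cdots>0$, and the $v_j$ form an orthonormal basis. The $\hat\lambda_j$ are listed in decreasing order, zeros included. The $\hat v_j$ are orthonormal, are measurable functions of $\hC$, and satisfy $\ip{\hat v_j}{v_j}\ge0$.

For $A\in\cS_q$ define a sequence $D(A)$ as follows. If $\lambda_k=\cdots=\lambda_l$ is a maximal block of equal eigenvalues, with eigenprojection $\Pi$, then $D_k(A)\ge\cdots\ge D_l(A)$ are the eigenvalues of $\Pi A\Pi$ on the range of $\Pi$. For a simple eigenvalue, $D_j(A)=\ip{Av_j}{v_j}$. If all eigenvalues are simple, put
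\[
g_j=\min_{k\ne j}|\lambda_j-\lambda_k|,\qquad T_j(A)=\sum_{k\ne j}\frac{\ip{Av_j}{v_k}}{\lambda_j-\lambda_k}\,v_k .
\]

\begin{theorem}\label{t:eig}
Suppose $r_N\to\infty$ and $r_N(\hC-C)\convd Z$ in $\cS_q$, for some $q\in[1,2]$ and some random operator $Z$. Then
\begin{equation}\label{e:val}
r_N(\hat\lambda_j-\lambda_j)_{j\ge1}\convd D(Z)\quad\text{in }\ell^q .
\end{equation}
If all $\lambda_j$ are simple, then, jointly with \eqref{e:val},
\begin{equation}\label{e:vec}
r_N\big(g_j(\hat v_j-v_j)\big)_{j\ge1}\convd\big(g_jT_j(Z)\big)_{j\ge1}\quad\text{in }\ell^2(H).
\end{equation}
\end{theorem}

For a fixed finite set of simple eigenvalues, this transfer principle is in \cite{KSX}. Combining Theorems~\ref{t:main} and~\ref{t:eig} gives the following.

\begin{corollary}
Suppose Assumption~\ref{a:RV} holds, and let $r_N=Na_N^{-2}$. Then \eqref{e:val} holds for all $q\in(\alpha/2,2]$, and \eqref{e:vec} holds if the eigenvalues are simple. If \eqref{e:cond} holds with $q=1$, then \eqref{e:val} holds in $\ell^1$. In that case the errors in cumulative variance satisfy
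\[
r_N\sup_{k\ge1}\Big|\sum_{j\le k}(\hat\lambda_j-\lambda_j)\Big|\convd\sup_{k\ge1}\Big|\sum_{j\le k}D_j(Z)\Big| .
\]
\end{corollary}

\section{An application: Gaussian scale mixtures}\label{s:app}

Let $X=RG$, where $G\ne0$ is a centered Gaussian function and $R\ge0$ is independent of $G$. Assume that $ER^2=1$ and $P(R>u)\sim c_0u^{-\alpha}$, with $c_0>0$ and $\alpha\in(2,4)$. Student $t$ processes with $\alpha$ degrees of freedom are of this form. The covariance operator of $G$ is $C$, and all our conditions can be read from its eigenvalues. Put $\rho_m=\sum_{j>m}\lambda_j$.

\begin{theorem}\label{t:app}
For $1\le q\le\alpha/2$, $Z_N\convd Z$ in $\cS_q$ if and only if $\sum_{m\ge1}m^{-2q/\alpha}\rho_{m-1}^q<\infty$. In particular, convergence in the trace norm is equivalent to
\[
\sum_{j=1}^\infty j^{1-2/\alpha}\lambda_j<\infty .
\]
Whether or not this holds, for all $N\ge N_0$,
\begin{equation}\label{e:rate}
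E\|\hC-C\|_1\asymp\sum_{j=1}^\infty\lambda_j\min(1,j/N)^{1-2/\alpha}.
\end{equation}
Here $N_0$ and the constants in the two-sided bound $\asymp$ depend only on the law of $R$.
\end{theorem}

If $\lambda_j\asymp j^{-a}$ with $a>1$, the right-hand side of \eqref{e:rate} has order
\[
N^{2/\alpha-1}\ \text{ if }a>2-\tfrac2\alpha,\qquad
N^{2/\alpha-1}\log N\ \text{ if }a=2-\tfrac2\alpha,\qquad
N^{1-a}\ \text{ if }a<2-\tfrac2\alpha .
\]
Fractional Brownian motion has $a=2h+1$ \cite{Bronski}. The stable limit then holds in the trace norm exactly when $h>1/2-1/\alpha$.

\section{Proofs of the results}\label{s:p}

The letter $c$ denotes positive constants that may change from line to line. The $\epsilon_i$ are iid random signs independent of the data. We use the following standard inequalities in a separable Banach space; see \cite[Theorem 4.4 and Lemma 6.3]{LT} for the first two. Write $|U|_q=(E\|U\|^q)^{1/q}$, $q\ge1$.

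\emph{Contraction.} For fixed vectors $y_i$ and real $|\theta_i|\le1$, we have $|\sum\epsilon_i\theta_iy_i|_q\le|\sum\epsilon_iy_i|_q$.

\emph{Symmetrization.} For iid integrable $U_1,\ldots,U_N$ and $1\le q\le2$,
\begin{equation}\label{e:sym}
\tfrac12\Big|\sum(U_i-EU_i)\Big|_q\le\Big|\sum\epsilon_iU_i\Big|_q\le2\Big|\sum(U_i-EU_i)\Big|_q+N^{1/2}\|EU_1\| .
\end{equation}

\emph{The Efron--Stein bound.} For independent $U_i$ and fixed $y$,
\begin{equation}\label{e:ES}
\operatorname{Var}\Big\|\sum U_i-y\Big\|\le2\sum E\|U_i\|^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{t:two}}

Set $\Sigma_N=\sum_{i\le N}\epsilon_iX_i\otimes X_i$.

\begin{lemma}\label{l:up}
For all $t>0$, $E\,n_{\Sigma_N}(t)\le2K_N(t)$.
\end{lemma}

\begin{proof}
Fix $V$, let $Q$ be the projection on $V^\perp$, and put $d_i=\|QX_i\|$. The operator $\Sigma_N-Q\Sigma_NQ$ has rank at most $2\dim V$. In $Q\Sigma_NQ=\sum\epsilon_iQX_i\otimes QX_i$, separate the terms with $d_i^2>t$. By \eqref{e:n1} and \eqref{e:n2},
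\[
n_{\Sigma_N}(t)\le2\dim V+\#\{i:d_i^2>t\}+t^{-2}\Big\|\sum_{i:\,d_i^2\le t}\epsilon_iQX_i\otimes QX_i\Big\|_2^2 .
\]
The right-hand side has expectation $2\dim V+NE\min(1,d_1^4/t^2)$.
\end{proof}

For the lower bound we pass to the complexification of $H$. This does not change the singular values of a real operator. We use matrix notation, so that $x\otimes x=xx^*$. For an operator $A$ of finite rank, not necessarily self-adjoint, define
\[
\Phi(A)=\log\det(I+A^*A)=\sum_j\log\big(1+s_j(A)^2\big).
\]

\begin{lemma}\label{l:det}
Let $\zeta$ be uniform on the unit circle. For each finite rank $A$ there is a subspace $V_A$ of the real space $H$, with $\dim V_A\le6\Phi(A)$, such that for all $x\in H$,
\[
E\,\Phi(A+\zeta xx^*)\ge\Phi(A)+\tfrac15\min\big(1,d(x,V_A)^4\big).
\]
\end{lemma}

\begin{proof}
All determinants below can be computed on the finite dimensional space spanned by $x$ and the ranges of $A$ and $A^*$. Put $B=I+A^*A$, $u=A^*x$, and
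\[
y=x^*B^{-1}x,\qquad y'=x^*(I+AA^*)^{-1}x,\qquad z=x^*B^{-1}u .
\]
Since $AB^{-1}A^*=I-(I+AA^*)^{-1}$, we have $u^*B^{-1}u=\|x\|^2-y'$. Let $U$ be the matrix with columns $x$ and $u$. Then
\[
I+(A+\zeta xx^*)^*(A+\zeta xx^*)=B+UJU^*,\qquad
J=\begin{pmatrix}\|x\|^2&\bar\zeta\\ \zeta&0\end{pmatrix},
\]
and
\[
F:=U^*B^{-1}U=\begin{pmatrix}y&z\\ \bar z&\|x\|^2-y'\end{pmatrix}.
\]
Consequently,
\[
\frac{\det(B+UJU^*)}{\det B}=\det(I_2+JF)=1+\tr(JF)-\det F=|1+\zeta z|^2+yy' .
\]
By the Cauchy--Schwarz inequality,
\[
(|1+\zeta z|^2+yy')(1+yy')\ge|1+yy'+\zeta z|^2 .
\]
Jensen's formula gives $E\log|w+\zeta z|\ge\log|w|$ for every complex $w$. Hence
\begin{equation}\label{e:inc}
E\,\Phi(A+\zeta xx^*)-\Phi(A)\ge\log(1+yy').
\end{equation}

Let $\Pi$ and $\Pi'$ be the spectral projections of $A^*A$ and $AA^*$ for the interval $(1,\infty)$. Each has rank $n_A(1)$. Let $V_A$ consist of the real linear combinations of the real and imaginary parts of vectors in their ranges. Then
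\[
\dim V_A\le4n_A(1)\le4\Phi(A)/\log2\le6\Phi(A).
\]
The complexification of $V_A$ contains both ranges. For real $x$, therefore,
\[
y\ge\tfrac12\|(I-\Pi)x\|^2\ge\tfrac12d(x,V_A)^2,
\]
and the same bound holds for $y'$. It remains to use \eqref{e:inc} and the inequality $\log(1+s/4)\ge\frac15\min(1,s)$, $s\ge0$.
\end{proof}

\begin{proposition}\label{p:sym}
If $E\|X\|^2<\infty$ and $1\le q<2$, then
\[
\frac{\sin(\pi q/2)}{11\pi\,2^q}\int_0^\infty K_N(t)\,dt^q\le E\|\Sigma_N\|_q^q\le2\int_0^\infty K_N(t)\,dt^q .
\]
\end{proposition}

\begin{proof}
The upper bound follows from Lemma~\ref{l:up} and \eqref{e:n1}. For the lower bound, let $\zeta,\zeta_1,\zeta_2,\ldots$ be iid, uniform on the circle, and independent of the data. Fix $t>0$ and put
\[
A_n=\sum_{i\le n}\zeta_iX_iX_i^*,\qquad \phi_n=E\,\Phi(A_n/t),\qquad K=K_N(t).
\]
The $\phi_n$ are finite because $\Phi(A)\le\|A\|_1$. For a deterministic $A$, definition \eqref{e:K} gives
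\[
N\,E\min\big(1,d(X,V_A)^4/t^2\big)\ge(K-\dim V_A)_+\ge(K-6\Phi(A))_+ .
\]
Applying Lemma~\ref{l:det} with $x=t^{-1/2}X$, we obtain
\[
E\,\Phi(A+\zeta XX^*/t)\ge\Phi(A)+\frac{(K-6\Phi(A))_+}{5N}.
\]
Use this conditionally on $A_n$, with $A=A_n/t$. It shows that $\phi_n$ is nondecreasing and that, for $0\le n<N$,
\[
\phi_{n+1}-\phi_n\ge\frac{K-6\phi_n}{5N}\ge\frac{K-6\phi_N}{5N}.
\]
Summing over $n$ gives $5\phi_N\ge K-6\phi_N$, that is,
\[
E\,\Phi(A_N/t)\ge K_N(t)/11 .
\]
Since $\int_0^\infty\log(1+s^2/t^2)\,dt^q=\pi s^q/\sin(\pi q/2)$, integration in $t$ yields
\[
\frac{\pi}{\sin(\pi q/2)}\,E\|A_N\|_q^q\ge\frac1{11}\int_0^\infty K_N(t)\,dt^q .
\]
Finally, $\operatorname{Re}\zeta_i$ and $\operatorname{Im}\zeta_i$ are symmetric and bounded by 1. By the triangle inequality and contraction, $E\|A_N\|_q^q\le2^qE\|\Sigma_N\|_q^q$.
\end{proof}

To complete the proof of Theorem~\ref{t:two}, apply \eqref{e:sym} in $\cS_q$ with $U_i=X_i\otimes X_i$. Jensen's inequality, conditionally on the signs, also gives
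\[
E\|\Sigma_N\|_q\ge\|C\|_q\,E\Big|\sum\epsilon_i\Big|\ge(N/3)^{1/2}\|C\|_q .
\]
The middle expression in the theorem therefore lies between $\frac12|\Sigma_N|_q$ and $4|\Sigma_N|_q$. Proposition~\ref{p:sym} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{t:main}}

We first prove a statement that covers both the stable and the Gaussian normalization. Given $b_N>0$, put $\xi_N=b_N^{-1/2}X$, $Z_N=Nb_N^{-1}(\hC-C)$, and
\[
\eta_{N,L}=N\,E\big[\min(1,\|\xi_N\|^2)\,\|Q_L\xi_N\|^2\big].
\]
Consider the following conditions.
\begin{enumerate}
\item[(C1)] $\sup_NNb_N^{-2}<\infty$, and $\sup_NNE\min(\|\xi_N\|^{2r},\|\xi_N\|^4)<\infty$ for some $r\in(1,2]$.
\item[(C2)] $\lim_L\limsup_N\eta_{N,L}=0$.
\item[(C3)] For each $L$, $P_LZ_NP_L$ converges in distribution.
\end{enumerate}

\begin{lemma}\label{l:nec}
Suppose (C1) holds.
\begin{enumerate}
\item[(a)] If $q\ge1$ and $\|Z_N\|_q=O_P(1)$, then $\sup_NE\|Z_N\|_q^r<\infty$.
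\item[(b)] If $1\le q<2$, then for all $L\ge0$, $N\ge1$ and $\delta>0$,
\begin{equation}\label{e:star}
\int_0^\delta K_N(b_Nt)\,dt^q\le(L+c)\delta^q+c\Big\{E\|Q_LZ_NQ_L\|_q+\|Q_LCQ_L\|_q+\eta_{N,L}^{1/2}\Big\}^q .
\end{equation}
The constant $c$ depends only on $q$ and on upper bounds for the suprema in (C1).
\end{enumerate}
\end{lemma}

\begin{proof}
For $T\ge1$ let $\xi_N^T=\xi_NI\{\|\xi_N\|^2\le T\}$. Define $\xi_{Ni}$ and $\xi_{Ni}^T$ in the same way from $X_i$, and set
\[
Z_N^T=\sum_{i\le N}\big(\xi_{Ni}^T\otimes\xi_{Ni}^T-E[\xi_N^T\otimes\xi_N^T]\big),\qquad
S_N^T=\sum_{i\le N}\epsilon_i\,\xi_{Ni}^T\otimes\xi_{Ni}^T .
\]

(a) With $U_i=\|\xi_{Ni}\|^2I\{\|\xi_{Ni}\|>1\}$, we have $\|Z_N-Z_N^1\|_1\le\sum U_i+\sum EU_i$. The function $s\mapsto s^{r-1}$ is concave and subadditive, so
\[
E\Big(\sum_iU_i\Big)^r=\sum_iE\Big[U_i\Big(\sum_jU_j\Big)^{r-1}\Big]\le\sum_iEU_i^r+\Big(\sum_iEU_i\Big)^r .
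\]
By (C1), $\|Z_N-Z_N^1\|_1$ is bounded in $L^r$. Hence $\|Z_N^1\|_q=O_P(1)$. The variances of $\|Z_N^1\|_q$ are bounded, by \eqref{e:ES} and (C1). Their means must then be bounded too, so $\|Z_N^1\|_q$ is bounded in $L^2$. This proves (a).

(b) Adding the range of $P_L$ to a subspace $V$ in \eqref{e:K} shows that
\[
K_N(b_Nt)=K_N(t;\xi_N)\le L+NP(\|\xi_N\|>1)+K_N(t;Q_L\xi_N^1).
\]
The middle term is bounded by (C1). By Proposition~\ref{p:sym}, applied to $Q_L\xi_N^1$, the integral of the last term is at most $c\,E\|Q_LS_N^1Q_L\|_q^q$. Contraction and \eqref{e:sym} give
\[
E\|Q_LS_N^1Q_L\|_q\le2E\|Q_LZ_NQ_L\|_q+N^{1/2}b_N^{-1}\|Q_LCQ_L\|_q .
\]
By \eqref{e:ES}, $\operatorname{Var}\|Q_LS_N^1Q_L\|_q\le2NE\|Q_L\xi_N^1\|^4\le2\eta_{N,L}$. These two bounds control the second moment of $\|Q_LS_N^1Q_L\|_q$, and hence its $q$th moment.
\end{proof}

\begin{proposition}\label{p:gen}
Under (C1)--(C3), $Z_N$ converges in distribution in $\cS_2$. For $1\le q<2$, the following are equivalent: $Z_N$ converges in distribution in $\cS_q$; $Z_N$ is tight in $\cS_q$;
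\begin{equation}\label{e:condb}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\int_0^\delta K_N(b_Nt)\,dt^q=0 .
\end{equation}
\end{proposition}

\begin{proof}
Convergence implies tightness. Suppose $Z_N$ is tight in $\cS_q$. Then $\|Q_LZ_NQ_L\|_q\to0$ in probability as $L\to\infty$, uniformly in $N$. By Lemma~\ref{l:nec}(a), $\sup_NE\|Q_LZ_NQ_L\|_q\to0$. In \eqref{e:star}, let $N\to\infty$, then $\delta\downarrow0$, then $L\to\infty$. This gives \eqref{e:condb}.

Now suppose that $q=2$, or that $q<2$ and \eqref{e:condb} holds. Write $\Delta_LA=A-P_LAP_L$. We claim that
\begin{equation}\label{e:flat}
\lim_{L\to\infty}\limsup_{N\to\infty}E\|\Delta_LZ_N\|_q=0 .
\end{equation}
By (C1),
\[
E\|Z_N-Z_N^T\|_1\le2NE\big[\|\xi_N\|^2;\ \|\xi_N\|^2>T\big]\le cT^{1-r}.
\]
In view of \eqref{e:sym}, it is enough to prove \eqref{e:flat} with $S_N^T$ in place of $Z_N$, for each fixed $T$. Since
\[
\|\Delta_L(x\otimes x)\|_2^2=\|x\|^4-\|P_Lx\|^4\le2\|x\|^2\|Q_Lx\|^2,
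\]
we have $E\|\Delta_LS_N^T\|_2^2\le2T\eta_{N,L}$. By (C2), this settles the case $q=2$.

For $q<2$, relations \eqref{e:n1}, \eqref{e:n2} and Lemma~\ref{l:up} give
\[
E\,n_{\Delta_LS_N^T}(2t)\le2E\,n_{S_N^T}(t)\le4K_N(t;\xi_N^T)\le4K_N(b_Nt).
\]
We use this bound for $t\le\delta$, and the Hilbert--Schmidt bound in \eqref{e:n1} for $t>\delta$. The result is
\[
E\|\Delta_LS_N^T\|_q^q\le16\int_0^\delta K_N(b_Nt)\,dt^q+cT\delta^{q-2}\eta_{N,L}.
\]
Letting $N\to\infty$, then $L\to\infty$, then $\delta\downarrow0$ proves \eqref{e:flat}.

By \eqref{e:flat} and (C3), the laws of the $Z_N$ on $\cS_q$ form a Cauchy sequence in the bounded Lipschitz metric. This metric is complete and metrizes weak convergence \cite[Chapter 11]{Dudley}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $b_N=a_N^2$. By Karamata's theorem \cite{BGT}, for every $u>0$,
\begin{equation}\label{e:kar}
\begin{aligned}
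NE[\|\xi_N\|^s;\ \|\xi_N\|\le u]&\to\frac{\alpha u^{s-\alpha}}{s-\alpha}, && s>\alpha,\\
NE[\|\xi_N\|^s;\ \|\xi_N\|>u]&\to\frac{\alpha u^{s-\alpha}}{\alpha-s}, && 0\le s<\alpha .
\end{aligned}
\end{equation}
Since also $Na_N^{-4}\to0$, condition (C1) holds for every $r\in(1,\alpha/2)$. Let $f$ be continuous with $|f(x)|\le c\min(\|x\|^2,\|x\|^4)$. By \eqref{e:kar}, the regions where $\|\xi_N\|$ is very small or very large contribute little to $NEf(\xi_N)$. The weak convergence recalled in Section~\ref{s:prelim} then gives
\begin{equation}\label{e:f}
NEf(\xi_N)\to\int f\,d\mu .
\end{equation}
In particular, $\eta_{N,L}\to\int\min(1,\|x\|^2)\|Q_Lx\|^2\mu(dx)$ as $N\to\infty$, and (C2) follows by dominated convergence.

Fix $A\in\cS_2$ and put $U=\ip{A\xi_N}{\xi_N}$. Then $EU=O(a_N^{-2})=o(N^{-1/2})$. Since $|\psi(u)|\le2\min(|u|,u^2)$, relation \eqref{e:f} gives $NE\psi(U)\to\int\psi(\ip{Ax}{x})\mu(dx)$. Therefore
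\[
E\exp\{i\tr(AZ_N)\}=\big\{e^{-iEU}(1+iEU+E\psi(U))\big\}^N=\big\{1+E\psi(U)+o(1/N)\big\}^N
\]
converges to the right-hand side of \eqref{e:cf}. That expression is continuous in $A$, so (C3) follows from L\'evy's continuity theorem.

Proposition~\ref{p:gen} now gives $Z_N\convd Z$ in $\cS_2$, and hence in $\cS_q$ for $q\ge2$. It also gives part (ii). The exponent in \eqref{e:cf} is positively homogeneous of degree $\alpha/2$ in $A$, so $Z$ is strictly stable. Its index exceeds 1, so its mean is zero.

If $\alpha/2<q<2$, choose $s\in(\alpha/2,q)$ and take $V=\{0\}$ in \eqref{e:K}. By \eqref{e:kar},
\[
K_N(a_N^2t)\le NP(\|\xi_N\|>1)+t^{-s}NE[\|\xi_N\|^{2s};\ \|\xi_N\|\le1]\le c(1+t^{-s}).
\]
This implies \eqref{e:cond} and completes part (i). Part (iii) follows from Lemma~\ref{l:nec}(a), because $r$ can be taken arbitrarily close to $\alpha/2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:series} and~\ref{t:clt}}

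\begin{lemma}\label{l:seq}
Let $p>0$ and $w_0\ge w_1\ge\cdots\ge0$. Put $u_m=m^{-1/p}w_{m-1}$ for $m\ge1$, and
\[
\kappa(t)=\inf_{m\ge0}\{m+(w_m/t)^p\},\qquad \nu(t)=\#\{m\ge1:u_m>t\}.
\]
Then $\nu\le\kappa\le2\nu+1$. In particular, $\int_0^1\kappa(t)\,dt^q<\infty$ if and only if $\sum u_m^q<\infty$.
\end{lemma}

\begin{proof}
The sequence $u_m$ decreases to zero. Write $\nu=\nu(t)$. From $u_{\nu+1}\le t$ we get $(w_\nu/t)^p\le\nu+1$, and so $\kappa(t)\le2\nu+1$. If $m<\nu$, then $(w_m/t)^p\ge(w_{\nu-1}/t)^p>\nu$. Thus every term in the infimum is at least $\nu$. Finally, $\int_0^1\nu(t)\,dt^q=\sum\min(1,u_m)^q$.
\end{proof}

Let $\kappa_{W,\beta}$ be the function $\kappa$ obtained with $p=\beta/2$ and $w_m=\omega_{m,\beta}(W)^2$. In this case $\sum u_m^q=\Omega_{q,\beta}(W)$, and
\[
\kappa_{W,\beta}(t)=\inf_V\big\{\dim V+t^{-\beta/2}E\,d(W,V)^\beta\big\}.
\]

\begin{lemma}\label{l:liminf}
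Under Assumption~\ref{a:RV}, for every orthogonal projection $\Pi$ and every $t>0$,
\[
\liminf_{N\to\infty}K_N(a_N^2t;\Pi X)\ge\kappa_{\Pi\Theta,\alpha}(t).
\]
\end{lemma}

\begin{proof}
The functions $f_V(x)=\min(1,d(\Pi x,V)^4/t^2)$ are bounded and Lipschitz, uniformly in $V$. Weak convergence is uniform over such a class. So for each $u>0$, uniformly in $V$,
\[
NEf_V(X/a_N)\ge\int_{\|x\|>u}f_V\,d\mu-o(1)\ge\int f_V\,d\mu-ct^{-2}u^{4-\alpha}-o(1).
\]
Moreover, $\int f_V\,d\mu\ge\mu\{x:d(\Pi x,V)^2>t\}=t^{-\alpha/2}E\,d(\Pi\Theta,V)^\alpha$. Add $\dim V$ and take the infimum over $V$. Then let $N\to\infty$ and $u\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:series}]
We start with (ii). We have $P(R>u)\le cu^{-\alpha}$ for all $u>0$. Conditioning on $W$ and using dominated convergence, we find that Assumption~\ref{a:RV} holds, with
\[
a_N^\alpha\sim c_0NE\|W\|^\alpha,\qquad Ef(\Theta)=\frac{E[\|W\|^\alpha f(W/\|W\|)]}{E\|W\|^\alpha}.
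\]
Thus $\Omega_{q,\alpha}(\Theta)$ is a positive multiple of $\Omega_{q,\alpha}(W)$. For $y\ge0$,
\begin{equation}\label{e:R}
E\min(1,R^4y^2)=\int_0^1P(R^4y^2>s)\,ds\le cy^{\alpha/2}.
\end{equation}
It follows that $K_N(a_N^2t)\le c\,\kappa_{W,\alpha}(t)$ for all $N$ and $t$. If $\Omega_{q,\alpha}(W)<\infty$, Lemma~\ref{l:seq} gives \eqref{e:cond}.

Conversely, suppose $\|Z_N\|_q=O_P(1)$. Both parts of Lemma~\ref{l:nec}, with $L=0$, show that $\int_0^1K_N(a_N^2t)\,dt^q$ is bounded. By Lemma~\ref{l:liminf} and Fatou's lemma, $\int_0^1\kappa_{\Theta,\alpha}(t)\,dt^q<\infty$. The series converges by Lemma~\ref{l:seq}.

We turn to (i). The law of $Z$ depends only on $\alpha$ and $\Gamma$. If $\Omega_{q,\alpha}(\Theta)<\infty$, apply (ii) to $R\Theta$, with an independent Pareto variable $R$, to see that $Z\in\cS_q$ a.s.

Conversely, suppose $Z\in\cS_q$ a.s. A stable law of index greater than 1 on a separable Banach space has a finite first moment \cite{deA}, so $E\|Z\|_q<\infty$. Fix $M$. The variables $\|Z_N\|_2$ are uniformly integrable, and all norms are equivalent in finite dimension. Therefore
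\[
E\|P_MZ_NP_M\|_q\to E\|P_MZP_M\|_q\le E\|Z\|_q .
\]
Apply \eqref{e:star} to the observations $P_MX_i$, with $b_N=a_N^2$, $L=0$ and $\delta=1$. Projection does not increase the suprema in (C1), $\eta_{N,0}$ or $\|C\|_q$. Lemma~\ref{l:liminf} and Fatou's lemma thus give
\[
\int_0^1\kappa_{P_M\Theta,\alpha}(t)\,dt^q\le c,
\]
with $c$ independent of $M$. The corresponding $u_m$ are at most 1, so Lemma~\ref{l:seq} yields $\Omega_{q,\alpha}(P_M\Theta)\le c$. As $M\to\infty$,
\[
|\omega_{m,\alpha}(P_M\Theta)-\omega_{m,\alpha}(\Theta)|\le(E\|Q_M\Theta\|^\alpha)^{1/\alpha}\to0 .
\]
By Fatou's lemma, $\Omega_{q,\alpha}(\Theta)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
Take $b_N=N^{1/2}$. Then (C1) holds with $r=2$, and (C2) follows from $\eta_{N,L}\le E[\|X\|^2\|Q_LX\|^2]$. Condition (C3) is the multivariate central limit theorem, which also shows that any limit is Gaussian. We have
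\[
K_N(N^{1/2}t)=\inf_V\big\{\dim V+E\min(N,d(X,V)^4/t^2)\big\},
\]
and hence
\[
0\le\kappa_{X,4}(t)-K_N(N^{1/2}t)\le E(\|X\|^4/t^2-N)_+\to0 .
\]
So \eqref{e:condb} is equivalent to $\int_0^1\kappa_{X,4}(t)\,dt^q<\infty$. Apply Lemma~\ref{l:seq} and Proposition~\ref{p:gen}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:eig}}

By Skorokhod's representation, it suffices to treat deterministic operators $\hC=C+\tau_NA_N\ge0$, where $\tau_N=1/r_N$ and $A_N\to A$ in $\cS_q$. We take $e_j=v_j$.

Let $s(B)$ be the sequence of singular values of $B$. Mirsky's inequality, $\|s(B)-s(B')\|_{\ell^q}\le\|B-B'\|_q$ \cite[Chapter 1]{Simon}, shows that the maps
\[
F_\tau(B)=\tau^{-1}\{s(C+\tau B)-s(C)\}
\]
are 1-Lipschitz from $\cS_q$ to $\ell^q$. The map $D$ is also 1-Lipschitz. Indeed, passing to the block diagonal part contracts $\|\cdot\|_q$, and the same inequality holds in each block for the ordered eigenvalues of symmetric matrices.

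Choose $L$ with $\lambda_L>\lambda_{L+1}$, and let $B=P_LAP_L$. For small $\tau>0$, the operator $C+\tau B$ is nonnegative, and its eigenvalues with indices $j>L$ equal $\lambda_j$. First order perturbation theory for symmetric matrices \cite[Chapter II]{Kato}, applied to the first $L$ eigenvalues, gives $F_\tau(B)\to D(B)$ as $\tau\downarrow0$. Hence
\[
\limsup_{N\to\infty}\|F_{\tau_N}(A_N)-D(A)\|_{\ell^q}\le2\|A-P_LAP_L\|_q .
\]
Since $L$ can be taken arbitrarily large, \eqref{e:val} follows.

Now let the eigenvalues be simple. We use the identity
\begin{equation}\label{e:id}
(C-\lambda_j)\hat v_j=(\hat\lambda_j-\lambda_j)\hat v_j-\tau_NA_N\hat v_j .
\end{equation}
Since $\ip{\hat v_j}{v_j}\in[0,1]$, we have $\|\hat v_j-v_j\|^2\le2(1-\ip{\hat v_j}{v_j}^2)$. Therefore
\begin{equation}\label{e:gap}
r_Ng_j\|\hat v_j-v_j\|\le\sqrt2\,r_N\|(C-\lambda_j)\hat v_j\|\le\sqrt2\big(r_N|\hat\lambda_j-\lambda_j|+\|A_N\hat v_j\|\big).
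\end{equation}
For fixed $j$, this gives $\|\hat v_j-v_j\|=O(\tau_N)$, and so $\ip{\hat v_j-v_j}{v_j}=-\frac12\|\hat v_j-v_j\|^2=O(\tau_N^2)$. For large $N$ and all $k\ne j$, \eqref{e:id} gives
\[
r_N\ip{\hat v_j}{v_k}=(\hat\lambda_j-\lambda_k)^{-1}\ip{A_N\hat v_j}{v_k}.
\]
The factors $(\hat\lambda_j-\lambda_k)^{-1}$ converge uniformly in $k\ne j$, and $A_N\hat v_j\to Av_j$. Thus $r_N(\hat v_j-v_j)\to T_j(A)$ for each $j$.

It remains to bound the tails. The $\hat v_j$ are orthonormal, so
\[
\sum_{j>M}\|A_N\hat v_j\|^2\le\|A_N\|_2^2-\sum_{j\le M}\|A_N\hat v_j\|^2\to\sum_{j>M}\|Av_j\|^2 .
\]
Together with \eqref{e:gap} and the convergence of the eigenvalues in $\ell^q\subset\ell^2$, this shows that
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\sum_{j>M}r_N^2g_j^2\|\hat v_j-v_j\|^2=0 .
\]
Relation \eqref{e:vec} follows. \qed

\subsection{Proof of Theorem~\ref{t:app}}

Put $p=\alpha/2$. Let $\dim V\le m$ and $U=d(G,V)^2$. By the optimality of the FPCs, $EU\ge\rho_m$, with equality if $V$ is spanned by the first $m$ of them. Since $U$ is the squared norm of a centered Gaussian element, $EU^2\le3(EU)^2$. Therefore
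\[
\rho_m\le\omega_{m,\alpha}(G)^2\le\sqrt3\,\rho_m,
\]
and the first claim follows from Theorem~\ref{t:series}(ii). For $q=1$, interchange the order of summation and use $\sum_{m\le j}m^{-1/p}\asymp j^{1-1/p}$.

To prove \eqref{e:rate}, note that $P(U\ge\rho_m/2)\ge1/12$ by the Paley--Zygmund inequality. Also, $P(R^2>u)\ge c\min(1,u^{-p})$ for all $u>0$. Hence
\[
E\min(1,R^4U^2/t^2)\ge c\min\big(1,(\rho_m/t)^p\big).
\]
If $V$ is spanned by the first $m$ FPCs, \eqref{e:R} gives the reverse inequality with another constant. Thus $K_N(t)\asymp\min(N,\kappa(t))$, where $\kappa$ is the function of Lemma~\ref{l:seq} with $w_m=N^{1/p}\rho_m$.

For $t<u_1$ we have $\nu(t)\ge1$, so $\nu\le\kappa\le3\nu$. For $t\ge u_1$ we have $\kappa(t)\le(u_1/t)^p$, whose integral over this range is $u_1/(p-1)$. It follows that
\[
\int_0^\infty K_N(t)\,dt\asymp\sum_{m=1}^Nu_m=N^{1/p}\sum_{m=1}^Nm^{-1/p}\rho_{m-1}\asymp N\sum_{j=1}^\infty\lambda_j\min(1,j/N)^{1-1/p}.
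\]
The last expression is at least $N^{1/p}\|C\|_1$, and $1/p>1/2$. For $N\ge N_0$, the term $N^{1/2}\|C\|_1$ in Theorem~\ref{t:two} can therefore be absorbed. This proves \eqref{e:rate}. \qed

\begin{thebibliography}{99}\small

\bibitem{APS} Y. Abbasi-Yadkori, D. P\'al and C. Szepesv\'ari (2011). Improved algorithms for linear stochastic bandits. \emph{Advances in Neural Information Processing Systems} 24.

\bibitem{deA} A. de Acosta (1975). Stable measures and seminorms. \emph{Ann. Probab.} 3, 865--875.

\bibitem{AG} A. Araujo and E. Gin\'e (1980). \emph{The Central Limit Theorem for Real and Banach Valued Random Variables}. Wiley.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem{Bronski} J. C. Bronski (2003). Small ball constants and tight eigenvalue asymptotics for fractional Brownian motions. \emph{J. Theoret. Probab.} 16, 87--100.

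\bibitem{CHS} S. Cl\'emen\c{c}on, N. Huet and A. Sabourin (2023). Regular variation in Hilbert spaces and principal component analysis for functional extremes. arXiv:2308.01023.

\bibitem{DPR} J. Dauxois, A. Pousse and Y. Romain (1982). Asymptotic theory for the principal component analysis of a vector random function: some applications to statistical inference. \emph{J. Multivariate Anal.} 12, 136--154.

\bibitem{DGT} W. J. Davis, D. J. H. Garling and N. Tomczak-Jaegermann (1984). The complex convexity of quasi-normed linear spaces. \emph{J. Funct. Anal.} 55, 110--150.

\bibitem{Dudley} R. M. Dudley (2002). \emph{Real Analysis and Probability}. Cambridge University Press.

\bibitem{HW} H. Holzmann and K. Wilk (2026). Transferring supremum-norm rates and weak convergence of covariance kernel estimators to functional principal components. arXiv:2607.01931.

\bibitem{HL} H. Hult and F. Lindskog (2006). Regular variation for measures on metric spaces. \emph{Publ. Inst. Math. (Beograd)} 80, 121--140.

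\bibitem{JX} M. Junge and Q. Xu (2008). Noncommutative Burkholder/Rosenthal inequalities II: applications. \emph{Israel J. Math.} 167, 227--282.

\bibitem{Kato} T. Kato (1966). \emph{Perturbation Theory for Linear Operators}. Springer.

\bibitem{KK} P. Kokoszka and R. Kulik (2023). Principal component analysis of infinite variance functional data. \emph{J. Multivariate Anal.} 193, 105123.

\bibitem{KSX} P. Kokoszka, S. Stoev and Q. Xiong (2019). Principal components analysis of regularly varying functions. \emph{Bernoulli} 25, 3864--3882. arXiv:1812.03108.

\bibitem{KL} V. Koltchinskii and K. Lounici (2017). Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli} 23, 110--133.

\bibitem{KM} J. Kuelbs and V. Mandrekar (1974). Domains of attraction of stable measures on a Hilbert space. \emph{Studia Math.} 50, 149--162.

\bibitem{LT} M. Ledoux and M. Talagrand (1991). \emph{Probability in Banach Spaces}. Springer.

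\bibitem{LPP} F. Lust-Piquard and G. Pisier (1991). Non commutative Khintchine and Paley inequalities. \emph{Ark. Mat.} 29, 241--260.

\bibitem{Mas} A. Mas (2006). A sufficient condition for the CLT in the space of nuclear operators: application to covariance of random functions. \emph{Statist. Probab. Lett.} 76, 1503--1509.

\bibitem{Simon} B. Simon (2005). \emph{Trace Ideals and Their Applications}, 2nd ed. American Mathematical Society.

\bibitem{TJ} N. Tomczak-Jaegermann (1974). The moduli of smoothness and convexity and the Rademacher averages of the trace classes $S_p$ $(1\le p<\infty)$. \emph{Studia Math.} 50, 163--182.

\end{thebibliography}

\end{document}
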